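\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{A finite number of meson masses fixes the anomalous dimension in AdS/QCD.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the soft wall model in which an anomalous dimension $\delta(z)=\omega z^2$ produces Regge spectra for bosons and fermions, and we replace this ansatz by an arbitrary confining Lipschitz function of $z^2$. We prove that a finite number of meson masses, on the leading trajectory and its first radial excitation, forces $\delta(z)=\omega z^2$ exactly, and with it the Regge spectrum for every spin and number of constituents in the model. For baryons, glueballs and exotic hadrons the two complete trajectories also fix $\delta$, but no finite part of them does.
\end{abstract}

\maketitle

\section{Introduction.}

The strongly coupled regime of QCD remains hard to treat analytically, and Bottom - Up holographic models are one of the few settings where hadron spectra can be obtained in closed form. A hard wall in the holographic coordinate $z$ gives confinement \cite{PS}, and a soft wall adds linear Regge trajectories \cite{KKSS}. In these models the wall is chosen by hand, so one would like to know how much of that choice is really required by the spectrum.

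A dilaton alone does not affect the fermion masses. Forkel, Beyer and Frederico obtained linear meson and baryon trajectories with the heuristic shift $\tau\to\tau+\omega z^2$ of the twist \cite{FBF}. Vega and Schmidt \cite{VS} interpreted a term of this kind as a running anomalous dimension $\delta(z)$, in the spirit of \cite{Cherman}, and found
\begin{equation}\label{regge}
M^2=4\omega\,(n+L+v)
\end{equation}
for integer spin, for spin 1/2 and 3/2, and for any number of constituents. They took $\delta$ proportional to the coupling, and chose the dilaton so that the equations are exactly solvable.

Several later works bear on the uniqueness of such choices. Afonin and Solomko gave a general solvable action with linear trajectories \cite{AS}. In light front holography the quadratic dilaton is singled out among power laws by a massless pion, and also by conformal quantum mechanics \cite{BTD}. In the opposite direction, a complete radial tower does not fix the wall, since there are isospectral families \cite{VC}, although it fixes the potential if the wave functions at the origin are added \cite{GM}. Two complete spectra determine small radial Dirac potentials on a bounded interval \cite{Gobin}. Certain radial magnetic fields, which are the analogue of $\delta$ here, are determined by the full semiclassical spectrum \cite{GW,FHS}. These uniqueness results either assume a form or a symmetry for the wall, or use infinitely many data.

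In this work we show that finitely many masses can determine the whole function $\delta(z)$. There is an absolute constant $C$ such that, for a confining $\delta$ with $\delta(0)=0$ and $|d\delta/d(z^2)|\le K\omega$, the meson masses
\[
M^2_{nL}=4\omega\left(n+L+\tfrac12\right),\qquad n=0,1,\quad 0\le L\le N,\quad N\ge e^{C(1+K)},
\]
imply $\delta(z)=\omega z^2$ for all $z$. Thus the ansatz of \cite{VS} is necessary as well as sufficient, and the spectrum of all the hadrons in the model follows from a finite part of the meson spectrum. We assume no smallness, monotonicity or analyticity of $\delta$. The statement is of Ambarzumian type \cite{Amb}, in that it characterizes one special profile. To our knowledge it is new also as a statement about Landau levels.

Our results concern the mode equations on the fixed background of \cite{VS}, and the Einstein equations play no role. The constant $C$ comes from a compactness argument, and we have no numerical value for it.

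Section II deals with integer spin and contains the main result. Section III treats the Dirac equation. Section IV gives the consequences for the spectrum and for the pion, and Section V has our conclusions.

\section{Hadrons with arbitrary integer spin.}

\subsection{Mode equation.}

With the dilaton $\Phi=2\ln z$, the modes of \cite{VS} satisfy
\[
\varphi''-\frac{2-\beta}{z}\,\varphi'+\Big[M^2-\frac{m_5^2R^2}{z^2}\Big]\varphi=0,
\qquad m_5^2R^2=\tau(\tau-3+\beta),
\]
where $\tau=\Delta_0+L-S+\delta(z)$. Here $\Delta_0$ is the canonical dimension of the constituents, $S$ is the spin, and $\beta$ is a constant that depends on $S$. The substitution $\varphi=z^{(3-\beta)/2}\psi$ gives $H_L\psi=M^2\psi$ in $L^2(z\,dz)$, with
\begin{equation}\label{H}
H_L=-\partial_z^2-\frac1z\partial_z+\frac{u^2}{z^2},\qquad
u=\nu+\delta(z),\qquad \nu=\nu_0+L,
\end{equation}
and $\nu_0=\Delta_0-S-(3-\beta)/2$. We assume $\nu_0\ge0$. For scalars ($\beta=-3$) and vectors ($\beta=-1$) one has $\nu_0=\Delta_0-3$. Therefore $q\bar q$ mesons have $\nu_0=0$, while glueballs and exotic hadrons have $\nu_0>0$.

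We call $\delta$ \emph{admissible} if it is a Lipschitz function of the coupling $e^\Phi=z^2$ and
\begin{equation}\label{adm}
\delta(0)=0,\qquad \Big|\frac{d\delta}{d(z^2)}\Big|\le K\omega,\qquad
\frac{\delta(z)}{z}\to\infty\quad(z\to\infty).
\end{equation}
Then $H_L$, with the boundary condition $\psi\sim z^\nu$, has simple discrete eigenvalues $E_{nL}=M^2_{nL}$, $n=0,1,\dots$. The eigenfunctions behave as $z^\nu(c+O(z^2))$ at the origin and, with their derivatives, decay faster than any power. This justifies the integrations by parts below.

Except in the statements of the results, we rescale $z$ so that $\omega=1$, and we write $x=z^2$. The operator (\ref{H}) describes a charge moving in a plane, in the radial magnetic field $B=\delta'/z$, with $|B|\le b=2K$. The profile $\delta=x$ is the Landau problem, with $E_{nL}=4(n+\nu+\frac12)$.

We use the operators $\Pi_\pm=\partial_z\mp u/z$, which take sector $L$ to sector $L\pm1$. The adjoint of $\Pi_+$ is $-\Pi_-$ of the next sector, and
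\begin{equation}\label{fact}
H_L=\Pi_\pm^\dagger\Pi_\pm\mp B .
\end{equation}
For a normalized real eigenfunction $\psi$ with eigenvalue $E$, direct calculation gives
\begin{gather}
(H_{L\pm1}-E)(z\psi)=-2\Pi_\pm\psi, \label{dip}\\
\Pi_\mp\Pi_\pm\psi=-(E\pm B)\psi,\qquad \|\Pi_\pm\psi\|^2=E\pm\langle B\rangle. \label{sq}
\end{gather}

\subsection{Two linear trajectories.}

Let $\psi_L>0$ be the normalized ground state of $H_L$, let $E_L=E_{0L}$, and let $m_L=\|z\psi_L\|^2$. Suppose that, for some $N\ge3$,
\begin{equation}\label{hyp}
E_{L+1}-E_L=4,\qquad E_{1L}\ge E_{L+1}\qquad(0\le L<N).
\end{equation}
We use $z\psi_L$ as a trial function in the neighbouring sectors, as in the inequalities of Bertlmann and Martin \cite{BM}, but we keep the remainders.

Fix $1\le L<N$, and put $\psi=\psi_L$, $E=E_L$, $s=\langle\psi_{L-1},z\psi\rangle$, and
\begin{align*}
T_+&=H_{L+1}-E_{L+1}, & \chi_+&=z\psi,\\
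T_-&=H_{L-1}-E_L, & \chi_-&=z\psi-s\psi_{L-1}.
\end{align*}
We have $T_+\ge0$, and by (\ref{hyp}) also $T_-\ge0$ on the orthogonal complement of $\psi_{L-1}$. From (\ref{dip}), the vectors $r_\pm=-\frac12T_\pm\chi_\pm$ are
\[
r_+=\Pi_+\psi+2z\psi,\qquad r_-=\Pi_-\psi-2s\psi_{L-1}.
\]
Both $\chi_-$ and $r_-$ are orthogonal to $\psi_{L-1}$, so
\[
D_\pm:=\langle\chi_\pm,T_\pm\chi_\pm\rangle=-2\langle z\psi,r_\pm\rangle\ge0 .
\]
Since $\langle z\psi,\psi'\rangle=-1$, we obtain
\begin{gather}
D_++D_-=4(1-m_L+s^2),\label{DD}\\
\|\Pi_+\psi\|^2=\|r_+\|^2+2D_++4m_L,\qquad
\|\Pi_-\psi\|^2=\|r_-\|^2+4s^2. \label{norms}
\end{gather}

Define $\epsilon_L=E_L/4+\frac12-m_L$ for $L\ge0$, and $\eta_L=\epsilon_L-\epsilon_{L-1}$. By (\ref{sq}) the two norms in (\ref{norms}) add up to $2E$, and the Schwarz inequality gives $s^2\le m_{L-1}$. Therefore
\begin{gather}
8\epsilon_L=\|r_+\|^2+\|r_-\|^2+3D_++D_-, \label{eps}\\
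\eta_L=\tfrac14(D_++D_-)+m_{L-1}-s^2\ge\tfrac14(D_++D_-). \label{eta}
\end{gather}
The sequence $\epsilon_L$ is thus nondecreasing, and nonnegative for $L\ge1$. We now show that a positive value would make it grow too fast.

From (\ref{fact}) and (\ref{sq}), in the sense of quadratic forms,
\begin{align}
\langle\Pi_\pm\psi,(H_{L\pm1}-E)\Pi_\pm\psi\rangle
&=\pm E\langle B\rangle+\langle B^2\rangle\pm\langle\Pi_\pm\psi,B\,\Pi_\pm\psi\rangle\nonumber\\
&\le2b(E+b).\label{third}
\end{align}
The definitions of $r_\pm$ give
\begin{align*}
\langle r_+,T_+r_+\rangle&=\langle\Pi_+\psi,T_+\Pi_+\psi\rangle-8\|r_+\|^2-4D_+,\\
\langle r_-,T_-r_-\rangle&=\langle\Pi_-\psi,T_-\Pi_-\psi\rangle+16s^2 .
\end{align*}
Moreover $4s^2\le\|\Pi_-\psi\|^2\le E+b$. Both expressions are therefore at most
\[
A_L=(2b+4)(E_L+b).
\]
The Schwarz inequality for the nonnegative forms $T_\pm$, together with (\ref{eta}), yields
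\[
\|r_\pm\|^2=-\tfrac12\langle T_\pm\chi_\pm,r_\pm\rangle
\le\tfrac12\sqrt{D_\pm A_L}\le\sqrt{A_L\eta_L},
\]
and then (\ref{eps}) implies
\begin{equation}\label{pre}
4\epsilon_L\le\sqrt{A_L\eta_L}+8\eta_L .
\end{equation}
For $L\ge2$ we have $\eta_L\le\epsilon_L\le E_L/4+\frac12$, $E_L\ge4$ and $A_L\ge4E_L$. Hence $\eta_L\le A_L/9$, and (\ref{pre}) gives $\epsilon_L^2\le A_L\eta_L$. If $\epsilon_1>0$, it follows that
\[
\frac1{\epsilon_{L-1}}-\frac1{\epsilon_L}\ge\frac{\eta_L}{\epsilon_L^2}\ge\frac1{A_L}.
\]
Summing over $L$, we find in all cases
\begin{equation}\label{log}
\epsilon_0\le\epsilon_1\le\Big(\sum_{L=2}^{N-1}\frac1{A_L}\Big)^{-1}.
\end{equation}

The sum diverges as $N\to\infty$. If (\ref{hyp}) holds for all $N$, then $\epsilon_1=0$, and (\ref{eps}) gives $\Pi_+\psi_1=-2z\psi_1$. Applying $\Pi_+^\dagger$ to this equation, with $h=\delta-x$, we get
\begin{equation}\label{eqcase}
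E_1+B=4(1+\nu+h),\qquad B=2+2\,dh/dx .
\end{equation}
The solutions with $h(0)=0$ are $h=c(e^{2x}-1)$, and the Lipschitz condition requires $c=0$. Since the origin of $L$ can be shifted, we have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Let $\delta$ be admissible. Suppose that in one hadron family $M^2_{0L}=4\omega(L+v)$ for some $v$, and $M_{1L}\ge M_{0,L+1}$, for all sufficiently large $L$. Then $\delta(z)=\omega z^2$.}

\subsection{A finite number of meson masses.}

We now take $\nu_0=0$ and assume
\begin{equation}\label{mes}
E_{0L}=4L+2,\qquad E_{1L}=4L+6\qquad(0\le L\le N).
\end{equation}
The bound (\ref{log}) will show that $\delta$ is close to $x$. To show that it equals $x$ we need a sum rule with a positive integrand.

\subsubsection{Sum rule.}

Let $a=\psi_0$, and define
\[
h=\delta-x,\qquad \alpha=x+\frac{za'}{a},\qquad
d\mu=a^2z\,dz,\qquad d\rho=\frac{h^2+\alpha^2}{x}\,d\mu .
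\]
The measure $\rho$ is nonnegative, and it vanishes only if $\delta=x$. Let $\mu_k,h_k,\alpha_k,\rho_k$ be the integrals of $e_k=x^k/k!$ against $d\mu$, $h\,d\mu$, $\alpha\,d\mu$, $d\rho$, respectively. They are zero for $k=-1$.

For a polynomial $f(x)$, integration by parts gives $\int f\alpha\,d\mu=\int(xf-f-xf_x)\,d\mu$. Using this in $\langle fa,(H_0-2)a\rangle=0$, we find
\begin{equation}\label{weak}
\int f\,(2h\,d\mu+d\rho)=-2\int f_x\,\alpha\,d\mu .
\end{equation}
In terms of moments, these two identities read
\begin{equation}\label{mom}
\alpha_k=(k+1)(\mu_{k+1}-\mu_k),\qquad 2h_k+\rho_k=-2\alpha_{k-1}.
\end{equation}

We take as trial functions the Landau states with their Gaussian replaced by $a$:
\[
\Psi_{nL}=p\,a,\qquad p=\sqrt{\frac{n!}{(n+L)!}}\;z^L\,\mathrm{L}_n^{L}(x),
\]
where $\mathrm{L}_n^L$ is a Laguerre polynomial. The Laguerre equation and $H_0a=2a$ give
\begin{equation}\label{res}
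r_{nL}:=\big[H_L-4(n+L)-2\big]\Psi_{nL}=\frac2x\,\big(Lhp-\alpha zp'\big)\,a,
\end{equation}
and hence
\begin{equation}\label{resnorm}
\|r_{nL}\|^2\le4\int\Big(\frac{L^2p^2}{x}+p'^2\Big)d\rho .
\end{equation}
Using (\ref{weak}) with $f=p^2$, we obtain
\[
q_{nL}:=\langle\Psi_{nL},r_{nL}\rangle=\int p^2\Big[2\Big(1+\frac Lx\Big)h\,d\mu+d\rho\Big].
\]
For $n=0$ one has $p^2=e_L$. For $n=1$ one has $p^2=(L+1)e_L-2(L+1)e_{L+1}+(L+2)e_{L+2}$. Thus $q_{00}=0$ and
\begin{align}
q_{0L}={}&2(h_{L-1}+h_L)+\rho_L,\label{q0}\\
q_{1L}={}&2\big[(L+1)h_{L-1}+(1-L)h_L-(L+2)(h_{L+1}-h_{L+2})\big]\nonumber\\
&+(L+1)\rho_L-2(L+1)\rho_{L+1}+(L+2)\rho_{L+2}.\nonumber
\end{align}
The moments $h_k$ cancel in the combinations
\begin{equation}\label{rel1}
q_{10}+4q_{01}-2q_{02}=2\rho_1-4\rho_0,
\end{equation}
\begin{multline}\label{rel2}
q_{1L}+q_{1,L+1}-(L+1)q_{0L}+(L-2)q_{0,L+1}\\
+(L+4)q_{0,L+2}-(L+3)q_{0,L+3}=2(\rho_{L+2}-\rho_{L+1}).
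\end{multline}
Relation (\ref{rel1}) is special to $\nu_0=0$, because it relies on $h_{-1}=0$.

Consider the strictly positive polynomial
\[
w(x)=\big(\tfrac12x^2-3x+3\big)^2+3=12e_0-18e_1+24e_2-18e_3+6e_4 .
\]
Its integral is
\begin{equation}\label{sumrule}
t:=\int w\,d\rho=6(2\rho_0-\rho_1)+12(\rho_2-\rho_1)-12(\rho_3-\rho_2)+6(\rho_4-\rho_3).
\end{equation}
By (\ref{rel1}), and by (\ref{rel2}) with $L=0,1,2$, \emph{the number $t$ is a fixed linear combination of the $q_{0L}$ with $L\le5$ and the $q_{1L}$ with $L\le3$.} For these ten states (\ref{resnorm}) gives
\begin{equation}\label{rt}
\|r_{nL}\|^2\le c\,t
\end{equation}
with an absolute constant $c$, since $w$ is bounded below by a positive multiple of $(1+x)^4$.

\subsubsection{Bounds on the moments.}

For $k<N$ the variational principle gives $q_{0,k+1}\ge0$. By (\ref{mom}) and (\ref{q0}), this inequality is
\[
\rho_k+2(k+1)\mu_{k+1}\le2\mu_k+2k\mu_{k-1}.
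\]
Starting from $\mu_0=1$, induction gives
\begin{equation}\label{apriori}
\mu_{k+1}\le1,\qquad\rho_k\le2(k+1)\qquad(k<N).
\end{equation}
The case $k=0$ reads
\begin{equation}\label{rho0}
\rho_0\le2(1-m_0)=2\epsilon_0 .
\end{equation}
We insert (\ref{log}), with $A_L=(2b+4)(4L+2+b)$, and compare the sum with an integral. The result is
\begin{equation}\label{small}
\rho_0\le\frac{32(K+1)}{\ln\big[(2N+1+K)/(5+K)\big]} .
\end{equation}

By (\ref{mes}), the spectrum of $H_L-E_{0L}$ lies in $\{0\}\cup[4,\infty)$. As in Temple's inequality \cite{Temple}, it follows from (\ref{resnorm}) that
\begin{equation}\label{temple}
0\le q_{0L}\le\tfrac14\|r_{0L}\|^2\le2L\rho_{L-1}\qquad(L\le N).
\end{equation}

\subsubsection{From small to zero.}

We claim that there are absolute constants $N_*$ and $\rho_*>0$ such that (\ref{mes}), with $N\ge N_*$ and $\rho_0<\rho_*$, implies $\delta=x$.

Suppose not. Then there is a sequence of admissible profiles $\delta\ne x$ that satisfy (\ref{mes}) with $N\to\infty$ and $\rho_0\to0$. All the limits below are taken along this sequence, on which $t>0$. We will show that $q_{nL}=o(t)$ for the ten states, which contradicts (\ref{sumrule}).

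\emph{(i) Compactness.} Let $\mathcal Q_L(f)=\int(f'^2+u^2f^2/x)\,z\,dz$ be the form of $H_L$, and fix $L$. Let $f$ be supported in $z\ge J$, where $J$ is an integer with $L<J\le N$. Since $(J-L)/z\le1$ on the support,
\[
\sqrt{4J+2}\,\|f\|\le\mathcal Q_J(f)^{1/2}\le\mathcal Q_L(f)^{1/2}+\|f\| .
\]
Take a sequence $\chi$ with $\|\chi\|^2+\mathcal Q_L(\chi)$ bounded, and apply this to $\chi$ times a cutoff that rises linearly on $[J,J+1]$. We find that the squared norm of $\chi$ in $z>J+1$ is eventually $O(1/J)$. By Rellich's theorem in the plane, such a sequence is precompact in $L^2(z\,dz)$. It is also precompact for uniform convergence on compact subsets of $(0,\infty)$.

In particular this applies to $a$. Since $\|a'+za\|^2\le\rho_0\to0$, we have $a\to\sqrt2\,e^{-x/2}$. Since $\|ha/z\|^2\le\rho_0$, we also have $\delta\to x$ in $L^2_{\rm loc}(0,\infty)$.

\emph{(ii) The normalized residuals converge weakly to zero.} For each fixed $k$, H\"older's inequality and (\ref{apriori}) give
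\[
\int x^k d\rho\le\rho_0^{3/4}\Big(\int x^{4k}d\rho\Big)^{1/4}=O(\rho_0^{3/4}).
\]
Because $t\ge3\rho_0$, every $\rho_k$ is $o(\sqrt t)$. Now $h_0=-\rho_0/2$, and (\ref{q0}) and (\ref{temple}) show inductively that every $h_k$ is $o(\sqrt t)$. By (\ref{mom}), so is every $\alpha_k$.

According to (\ref{res}), the product $\langle z^Lx^ka,r_{nL}\rangle$ is a fixed finite linear combination of these moments, so it is $o(\sqrt t)$. By (i) and (\ref{apriori}), the functions $z^Lx^ka$ converge in norm to $\sqrt2\,z^Lx^ke^{-x/2}$, and these limits span a dense subspace. Since $r_{nL}/\sqrt t$ is bounded by (\ref{rt}), it converges weakly to zero.

\emph{(iii) The normalized errors of the trial functions are precompact.} Fix one of the ten states. By (\ref{mes}), $E=4(n+L)+2$ is an exact eigenvalue of $H_L$. Let $\psi$ be its normalized eigenfunction, and let $\xi$ be the component of $\Psi_{nL}$ orthogonal to $\psi$. Then
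\[
(H_L-E)\xi=r_{nL},\qquad q_{nL}=\langle\xi,r_{nL}\rangle .
\]
We have $\|\xi\|=O(\|r_{nL}\|)$. Otherwise $(H_L-E)\,\xi/\|\xi\|\to0$ along a subsequence, and by (i) we may assume that $\xi/\|\xi\|$ and $\psi$ converge. The potentials converge in $L^1_{\rm loc}(0,\infty)$. The two limits would then be orthonormal solutions of the Landau radial equation at the same energy. This is impossible, because that equation has only one independent solution that is square integrable at infinity.

It follows that $\|\xi\|^2=O(t)$ and $\mathcal Q_L(\xi)=q_{nL}+E\|\xi\|^2=O(t)$. By (i), $\xi/\sqrt t$ is precompact.

The product of a precompact sequence with a weakly null sequence tends to zero. Hence $q_{nL}/t\to0$, and the claim is proved.

Finally, if $N\ge e^{C(1+K)}$ with $C>1$, the right side of (\ref{small}) is at most $32/(C-1)$. We choose $C$ so that $e^C\ge N_*$ and $32/(C-1)<\rho_*$, and arrive at our main result.

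\medskip\noindent\textbf{Result 2.} \emph{There is an absolute constant $C$ with the following property. Let $\delta$ satisfy (\ref{adm}), and let $N\ge e^{C(1+K)}$. If the scalar mesons, or the vector mesons, have $M^2_{nL}=4\omega(n+L+\frac12)$ for $n=0,1$ and $0\le L\le N$, then $\delta(z)=\omega z^2$ for all $z$.}

\subsection{Glueballs and exotic hadrons.}

For $\nu_0>0$ the situation is different. We show this with a second order implicit function argument, of a kind familiar in control theory \cite{Agr}.

Fix $N\ge3$ and take $\delta=x+f$, with $f\in C_c^\infty(0,\infty)$. Let $\Lambda(f)$ be the vector of shifts of the eigenvalues with $n=0,1$ and $L\le N$. It is analytic on finite dimensional families of small $f$, and we write $\Lambda(f)=\Lambda_1f+\Lambda_2(f,f)+\cdots$. We label the states by $i=(n,\nu)$. Their unperturbed probability densities in $x$ are
\[
P_{0\nu}=P_\nu=\frac{x^\nu e^{-x}}{\Gamma(\nu+1)},\qquad
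P_{1\nu}=(\nu+1)P_\nu-2(\nu+1)P_{\nu+1}+(\nu+2)P_{\nu+2},
\]
and $(\Lambda_1f)_i=2\int f\,(1+\nu_i/x)P_i\,dx$.

For $f=\sqrt2\,G(z)\cos\kappa z$, with $G\in C_c^\infty(0,\infty)$ and $\kappa\to\infty$, we have
\begin{equation}\label{osc}
\Lambda_1f\to0,\qquad\Lambda_2(f,f)_i\to\int G^2W_i\,dx,\qquad W_i=P_i/x .
\end{equation}
Indeed, the term of second order perturbation theory that contains the reduced resolvent tends to zero, because this resolvent is compact and acts on a weakly null sequence. For the same reason, cross terms between different integer multiples of $\kappa$ tend to zero.

Let $\mathcal C$ be the orthogonal complement of the range of $\Lambda_1$. Its elements $c$ satisfy
\[
\sum_i c_i(1+\nu_i/x)P_i=0 .
\]
\emph{For $c\ne0$, the function $R_c=\sum c_iW_i$ takes both signs.} To see this, note that $\int(\nu_i/x)P_i\,dx=1$ when $\nu_i>0$. Therefore $\sum c_i=0$, that is, $\int xR_c\,dx=0$. If $R_c$ vanished identically, we would have $\sum c_iP_i=\sum c_i\nu_iP_i=0$. Eliminating the coefficients $c_{0\nu}$ leaves
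\[
\sum_\nu c_{1\nu}\big[(\nu+1)P_{\nu+1}-(\nu+2)P_{\nu+2}\big]=0 .
\]
The $P_\nu$ are linearly independent, so all the $c_{1\nu}$ vanish, and then $c=0$.

By compactness of the unit sphere of $\mathcal C$, there are finitely many $G_j$ such that, for each $c\ne0$, at least one of the functionals $\ell_j(c)=\int G_j^2R_c\,dx$ is positive. The $\ell_j$ then span $\mathcal C^*$ with positive coefficients. In particular, the map $y\mapsto\sum y_j^2\ell_j$ has a zero with all $y_j>0$, and its derivative there is onto.

Choose $g_k\in C_c^\infty(0,\infty)$ such that the $\Lambda_1g_k$ form a basis of the range of $\Lambda_1$. Let $f_j\in\ker\Lambda_1$ be $\sqrt2\,G_j\cos j\kappa z$ plus a combination of the $g_k$. The coefficients of that combination tend to zero as $\kappa\to\infty$. The map
\[
F(\varepsilon,y,\zeta)=\varepsilon^{-2}\Lambda\Big(\varepsilon\sum y_jf_j+\varepsilon^2\sum\zeta_kg_k\Big)
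\]
is smooth up to $\varepsilon=0$. At $\varepsilon=0$ the variables $\zeta$ freely adjust its component in the range of $\Lambda_1$. By (\ref{osc}), the remaining component is a quadratic map that tends to $\sum y_j^2\ell_j$.

For large $\kappa$, therefore, $F(0,\cdot,\cdot)$ has a zero with surjective derivative and with $\sum y_jf_j\ne0$. The implicit function theorem continues this zero to small $\varepsilon\ne0$, and we obtain the following.

\medskip\noindent\textbf{Result 3.} \emph{Let $\nu_0>0$. For every $N$ and every $K>1$ there is a smooth admissible $\delta\ne\omega z^2$, equal to $\omega z^2$ outside a compact subset of $(0,\infty)$, whose masses with $n=0,1$ and $L\le N$ are exactly those of $\omega z^2$.}

\medskip
The same conclusion holds for mesons if only $n=0$ is prescribed. In that case the functions $(1+L/x)P_L$ are linearly independent, so $\Lambda_1$ is onto and the implicit function theorem applies directly. Thus Result 2 fails if we omit either the state $L=0$ from both trajectories or the whole second trajectory.

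\section{Spin 1/2 hadrons.}

For fermions the dictionary of \cite{VS} gives $m_5R=\Delta_0+L-\frac72+\delta(z)$. The second order equation used there, for the chirality $\gamma=-1$, becomes (\ref{H}) with $\nu_0=\Delta_0-3$ after a factor $z^{5/2}$ is removed. Results 1 and 3 apply to it as they stand. However, that equation leaves out the derivative of the mass, so we also treat the first order system.

Once the dilaton and warp factors are removed, the Dirac equation is
\[
\Big(\partial_z-\frac{m_5R}{z}\Big)f_+=-Mf_-,\qquad
\Big(\partial_z+\frac{m_5R}{z}\Big)f_-=Mf_+ .
\]
With $f_+=z^{1/2}\psi$ it becomes
\begin{equation}\label{dirac}
\Pi_+^\dagger\Pi_+\psi=(H_L+B)\psi=M^2\psi,\qquad\nu_0=\Delta_0-4 .
\end{equation}
For $\delta=\omega z^2$ the spectrum is (\ref{regge}) with $v=\Delta_0-3$, which for three quarks agrees with \cite{FBF}. As in \cite{FBF,VS}, the same radial equation is used for spin 3/2.

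We first repeat Section II.B with $H_L+B$ in place of $H_L$. Since $B$ is a function that does not depend on $L$, equations (\ref{dip}), (\ref{DD}) and (\ref{norms}) are unchanged. Now $\|\Pi_+\psi\|^2=E$, and we define $\epsilon_L=E_L/4-m_L$. Then (\ref{eta}) still holds, and (\ref{eps}) is replaced by
\[
4\epsilon_L=\|r_+\|^2+2D_+ .
\]
We have $H_{L+1}+B=\Pi_-^\dagger\Pi_-+2B$ and $\Pi_-\Pi_+\psi=-E\psi$. Hence the left side of (\ref{third}), with the upper sign, is $2\langle\Pi_+\psi,B\,\Pi_+\psi\rangle\le2bE$. Inequalities (\ref{pre}) and (\ref{log}) follow as before. Equation (\ref{eqcase}) becomes $E_1=4(1+\nu+h)$, so $h=0$.

Next we repeat Section II.D, with $\delta=x+zf'$. This turns $\Pi_+$ into $e^f\Pi_+e^{-f}$. The eigenvalues are therefore the stationary values of $\|e^f\Pi_+\psi\|^2/\|e^f\psi\|^2$, with the unperturbed $\Pi_+$. Let $\tilde P_{n\nu}=P_{n,\nu+1}$, which is the normalized density of $\Pi_+\psi_{n\nu}$. Then
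\[
(\Lambda_1f)_i=2E_i\int f\,(\tilde P_i-P_i)\,dx .
\]
For an oscillating $f$, the diagonal second order term tends to $2E_i\int G^2(\tilde P_i-P_i)\,dx$. If $\mathcal R$ is the reduced resolvent, then $\Pi_+\mathcal R$ is compact and $\Pi_+\mathcal R\Pi_+^\dagger$ is the identity plus a compact operator. The resolvent term thus tends to $-4E_i\int G^2\tilde P_i\,dx$. So (\ref{osc}) holds with
\[
W_i=-2E_i(P_i+\tilde P_i),
\]
and the cross terms again tend to zero.

For $c\in\mathcal C$ we have $\sum c_iE_iP_i=\sum c_iE_i\tilde P_i$. The mean of $x$ is larger by one in $\tilde P_i$ than in $P_i$, so $\sum c_iE_i=0$ and $\int R_c\,dx=0$. If $R_c=0$, both sums vanish. Eliminating the $c_{0\nu}$ then gives
\[
\sum_\nu c_{1\nu}E_{1\nu}\,(P_{\nu+1}-2P_{\nu+2}+P_{\nu+3})=0,
\]
and $c=0$. The rest of the construction is identical.

\medskip\noindent\textbf{Result 4.} \emph{Results 1 and 3 hold also for the Dirac equation (\ref{dirac}).}

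\section{Phenomenological implications.}

\subsection{Hadronic spectrum.}

In the model of \cite{VS} a single function $\delta$ is shared by all hadrons. Under the hypothesis of Result 2, therefore, (\ref{regge}) holds for all $n$ and $L$ and for any number of constituents, with
\[
v=\begin{cases}\Delta_0+\beta/2-1-S&\text{for integer spin,}\\ \Delta_0-3&\text{for the Dirac equation (\ref{dirac}).}\end{cases}
\]
In particular, the admissible anomalous dimension cannot be adjusted to move a baryon or an exotic state while those meson masses stay fixed. Table I summarizes which data are enough.

\begin{table}[h]
\caption{Whether the Regge values of the indicated masses force $\delta=\omega z^2$, among admissible profiles with a given $K>1$.}
\begin{tabular}{l|c|c}
\hline\hline
Masses & $q\bar q$ mesons & Baryons, glueballs, exotics\\
\hline
$n=0$, $L\le N$ & no & no\\
$n=0,1$, $L\le N$ & yes, if $N\ge e^{C(1+K)}$ & no, for any $N$\\
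$n=0,1$, all $L$ & yes & yes\\
\hline\hline
\end{tabular}
\end{table}

These statements involve exact equalities, and the required $N$ may be far beyond the observed range. They describe the freedom left in the model, and are not a method for fitting data.

\subsection{Pion form factor.}

The photon mode of \cite{VS} is $J=\frac12Q^2z^2K_2(Qz)=1-\frac14Q^2z^2+\cdots$. For any $\delta$, the lightest scalar mode therefore has charge radius $\langle r^2\rangle=\frac32m_0$.

Inequality (\ref{rho0}) used only $M_{00}^2=2\omega$ and $M_{01}^2=6\omega$. With $\omega$ restored, it gives
\[
\Big\langle\frac{(\delta-\omega z^2)^2}{z^2}\Big\rangle\le2\omega\Big(1-\frac23\,\omega\langle r^2\rangle\Big).
\]
Among all profiles with these two masses, the radius $\langle r^2\rangle=3/(2\omega)$ found in \cite{VS} is thus the largest possible, and only $\delta=\omega z^2$ attains it. This is analogous to the characterization of the oscillator by saturation of the dipole sum rule \cite{Pant}.

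In \cite{VS} the pion needs its own value of $\omega$, because it does not lie on the Regge trajectory. No other anomalous dimension can put it there. Let $\nu_0=0$, let $\delta$ be any admissible profile, and let $y=\langle\psi_0,\delta\psi_0\rangle$. Equation (\ref{dip}) and the variational principle give
\[
(E_1-E_0)\,m_0\le2(1+y).
\]
The Schwarz inequality, applied to the two terms of $E_0=\|\psi_0'\|^2+\|\delta\psi_0/z\|^2$, gives $E_0m_0\ge1+y^2$. The maximum of $2(1+y)/(1+y^2)$ is $1+\sqrt2$, and so
\[
M_{01}^2\le(2+\sqrt2)\,M_{00}^2 .
\]
With $M_{00}=0.14$ GeV, the first orbital excitation would lie below $0.26$ GeV, far from the $b_1(1235)$.

\section{Conclusions.}

We have allowed the anomalous dimension in the soft wall model of \cite{VS} to be an arbitrary confining Lipschitz function of the coupling. A finite number of meson masses on two trajectories then forces it to be exactly $\omega z^2$. The Regge spectrum for all spins and constituent numbers, which had been derived from that ansatz, follows from those masses.

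The proof has two parts. First, linear trajectories bring the profile close to the quadratic one. Second, a positive sum rule, available because the meson trajectories start at $\nu=0$, shows that there is no other solution nearby. For baryons, glueballs and exotic hadrons the first part still gives uniqueness from the two complete trajectories, while any finite part of them is shared by other profiles.

We have not determined the smallest $N$, nor whether it can be chosen independently of $K$. Profiles that run logarithmically at $z=0$, and backgrounds with a different metric, are outside our hypotheses. It also remains open whether finitely many baryon or exotic masses suffice when higher radial excitations are included.

\begin{thebibliography}{99}
\bibitem{PS} J. Polchinski and M. J. Strassler, Phys. Rev. Lett. {\bf 88}, 031601 (2002).
\bibitem{KKSS} A. Karch, E. Katz, D. T. Son and M. A. Stephanov, Phys. Rev. D {\bf 74}, 015005 (2006).
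\bibitem{FBF} H. Forkel, M. Beyer and T. Frederico, JHEP {\bf 07} (2007) 077, arXiv:0705.1857.
\bibitem{VS} A. Vega and I. Schmidt, \emph{Hadrons in AdS/QCD correspondence}, arXiv:0811.4638.
\bibitem{Cherman} A. Cherman, T. D. Cohen and E. S. Werbos, Phys. Rev. C {\bf 79}, 045203 (2009).
\bibitem{AS} S. S. Afonin and T. D. Solomko, arXiv:2106.01846.
\bibitem{BTD} S. J. Brodsky, G. F. de T\'eramond and H. G. Dosch, Phys. Lett. B {\bf 729}, 3 (2014), arXiv:1302.4105.
\bibitem{VC} A. Vega and P. Cabrera, arXiv:1601.05999.
\bibitem{GM} H. Grosse and A. Martin, Nucl. Phys. B {\bf 148}, 413 (1979).
\bibitem{Gobin} D. Gobin, B. Gr\'ebert, B. Helffer and F. Nicoleau, arXiv:2603.21961 and arXiv:2611.41163.
\bibitem{GW} V. Guillemin and Z. Wang, arXiv:0905.0919.
\bibitem{FHS} D. Farrell, A. Holloway and N. Savale, arXiv:2610.01479.
\bibitem{Amb} V. Ambarzumian, Z. Phys. {\bf 53}, 690 (1929).
\bibitem{BM} R. A. Bertlmann and A. Martin, Nucl. Phys. B {\bf 168}, 111 (1980).
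\bibitem{Temple} G. Temple, Proc. R. Soc. Lond. A {\bf 119}, 276 (1928).
\bibitem{Agr} A. A. Agrachev and A. V. Sarychev, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 13}, 635 (1996).
\bibitem{Pant} A. Pantsialei, arXiv:2512.24790.
\end{thebibliography}

\end{document}
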